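# A Strongly Polynomial-Time 4/5-Approximation for Maximin Share Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any number $n$ of agents with nonnegative additive valuations over indivisible goods, we compute in strongly polynomial time an allocation that gives every agent at least $\frac45+\frac1{90n}$ of her maximin share. The best previous guarantee valid for all $n$ was $7/9$. The algorithm applies standard reductions and then runs a lone-divider procedure under two nested restrictions on the bundles.

## 1. Introduction

There are $n$ agents and $m$ indivisible goods, and agent $i$ has a nonnegative additive valuation $v_i$. Her *maximin share* [5] is
$$\mathrm{MMS}_i=\max_{(P_1,\dots,P_n)}\ \min_j v_i(P_j),$$
where the maximum is over partitions of the goods into $n$ bundles. An allocation is *$\rho$-MMS* if every agent $i$ receives value at least $\rho\cdot\mathrm{MMS}_i$.

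**Previous results.** The guarantee valid for all $n$ has risen from $2/3$ [14] to $3/4$ [10, 9], then to $3/4+3/3836$ [2] and $10/13$ [11]. The best known is $7/9$, due to Huang and Zhou [13], whose algorithm is strongly polynomial and takes time $O(n^7m^5)$.

Better ratios were known only in special cases. These include $11/12$ for three agents [8], and $4/5$ for four agents [10] or for two types of agents [16]. Feige and Grinberg [7] and Lin, Liu, Tao, Wu and Zhang [15] recently obtained $1-\varepsilon$ when $n$ is sufficiently large in terms of $\varepsilon$. No guarantee for all $n$ can exceed $20/21$ [6].

**New results.** We improve both the ratio and the running time of [13].

**Theorem 1.** *Every instance has a $\left(\frac45+\frac1{90n}\right)$-MMS allocation. One can be computed in strongly polynomial time, using $O(n^6+n^4m+nm\log m)$ arithmetic operations and comparisons.*

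**Corollary 2.** *There is an absolute constant $\varepsilon_0>0$ such that every instance has a $(4/5+\varepsilon_0)$-MMS allocation.*

*Proof.* By [7, 15], there is an $n_0$ such that $9/10$-MMS allocations exist whenever $n\ge n_0$. Use Theorem 1 for smaller $n$, and take $\varepsilon_0=1/(90n_0)$. ∎

Theorem 1 itself does not rely on [7, 15].

**Method and credits.** In the lone-divider method, in the form given by Aigner-Horev and Segal-Halevi [1], one agent divides the remaining goods. An envy-free matching then hands out some of her bundles, so every agent who remains regards those bundles as cheap. Hosseini, Searns and Segal-Halevi [12] restricted the divider to balanced bundles in order to obtain ordinal guarantees.

Our main new idea is to use *two nested restrictions*. We split the agents into two types. The first type needs the stricter restriction and divides first. The second type needs the freedom of the weaker restriction, which all earlier bundles also satisfy.

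Several ingredients come from earlier work. The reduction bundles and the pairs $\{g_j,g_{2k+1-j}\}$ appear in [9, 2]. From [13] we take the choice of the last acceptable partner for the top good, the use of a private witness partition in the analysis, and the idea of lowering a failed agent's threshold. Our weight functions follow the bin-packing tradition and resemble the calibration functions of [11].

## 2. The threshold algorithm

An instance is *ordered* if all agents rank the goods in the same nonincreasing order. It suffices to treat ordered instances [4, 3]. Sort each agent's values and allocate the sorted instance. Then, for $j=1,\dots,m$, let the owner of the $j$-th sorted good pick her favourite remaining real good. Shares are unchanged, and nobody loses value.

We append $4n$ goods of value zero, so that all indices used below exist.

**Theorem 3.** *Given an ordered instance and thresholds $\tau_i>0$, the algorithm below either gives every agent $i$ value at least $\tau_i$, or names an agent $i$ with*
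$$\tau_i>\frac{36n}{45n-1}\,\mathrm{MMS}_i .$$

Rescale the valuations so that every $\tau_i=4$. An agent *accepts* a set if it is worth at least $4$ to her. Put $\eta=1/9$, and call agent $i$ *safe* if $\mathrm{MMS}_i\ge5-\eta/n$. Theorem 3 says that a safe agent is never named.

### Phase 1: reductions

Let $k$ be the current number of unserved agents, and let $g_1,g_2,\dots$ be the remaining goods in order. While $k\ge1$, apply the following rules as long as possible, giving priority to (R).

* **(R)** If, for some $t\in\{0,1,2,3\}$, an unserved agent accepts $\{g_{t(k-1)+1},\dots,g_{tk+1}\}$, give her this set.
* **(P)** If an unserved agent accepts $\{g_1,g_{2k+1}\}$, take the largest $\ell$ such that some unserved agent accepts $\{g_1,g_\ell\}$. Give this set to such an agent.

If agents remain, **freeze $k$ and the indexing of the goods**. Since no rule applies, the valuation $v$ of every remaining agent satisfies
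$$v(g_1)+v(g_{2k+1})<4,\qquad v(g_{k+1})<2,\qquad v(g_{2k+1})<\tfrac43,\qquad v(g_{3k+1})<1.\tag{1}$$
Let $T=\{g_1,\dots,g_{2k}\}$, and let $F$ be the set of the other remaining goods. A remaining agent has *type I* if $v(g_{2k+1})\le1$, and *type II* otherwise.

### Phase 2: lone divider

While $h\ge1$ agents are unserved, choose one of them as the divider, **of type I if possible**. Using the procedure for her type, she tries to form $h$ disjoint bundles of unallocated goods. She must accept each bundle, and each must contain exactly two goods of $T$. If she fails, name her and stop.

Otherwise, find a nonempty matching of agents to bundles they accept, such that no unmatched agent accepts a matched bundle. Allocate the matched bundles and dissolve the others.

Such a matching exists [1]; we recall the proof. Take a maximum matching, and use it if it is perfect. Otherwise let $X$ be the set of agents reachable from unmatched agents by alternating paths. Every bundle accepted by a member of $X$ is matched into $X$. The divider accepts an unmatched bundle, so she is not in $X$. The matching edges of the agents outside $X$ therefore have the required property.

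From a divider's point of view, call the bundles allocated earlier in Phase 2 *old*. **Every old bundle contains exactly two goods of $T$ and is worth less than $4$ to her.**

**Type I procedure.** The *standard pairs* are $S_j=\{g_j,g_{2k+1-j}\}$ for $1\le j\le k$. The divider takes the unallocated standard pairs one at a time. To each she adds unallocated goods of $F$ until its value is at least $4$. She fails if the goods run out first.

When a type I agent divides, all earlier dividers had type I. Hence every old bundle contains a standard pair, and exactly $h$ standard pairs remain.

**Type II procedure.** The divider calls a good of $T$ *big* if its value is at least $2$, and *medium* otherwise. She calls a good of $F$ a *pebble* if its value exceeds $1$. She processes the unallocated goods as follows.

1. While some big good and some medium good have total value at least $4$, set them aside as a *pair*. If no medium good is left, pair up the remaining big goods and stop with success. Otherwise let $\mu$ be the largest value of a remaining medium good.
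2. While two medium goods and a pebble have total value in $[4,5]$, set them aside as a *triple*.
3. Split the remaining goods of $T$ into *bags* of two goods each. A bag is *mixed* if it has one big and one medium good. If $\mu\le5/3$, make as many mixed bags as possible. If $\mu>5/3$, make at most one.
4. While some pebble can be added to some bag of value below $4$ without taking its value above $5$, add it.
5. Go through the remaining goods of $F$ in nonincreasing order. Add each to the first bag of value below $4$, as long as there is one.

She succeeds if every bag reaches value $4$. Her bundles are then the pairs, the triples and the bags.

In Sections 3–5 we fix a safe agent who is unserved after Phase 1, and we write $v$ for her valuation. We show that she never fails as a divider.

## 3. What survives Phase 1

Call a good *small* if its value is at most $1$, and *large* otherwise. Let $\sigma(S)$ be the total value of the small goods in $S$.

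A *part* is a set $W$ of goods together with an allowance $\epsilon\ge0$. For a parameter $r\ge0$, its *worth* is
$$v(W)+\epsilon+r\lfloor\sigma(W)+\epsilon\rfloor .$$
A *witness* for a set of goods is a partition of that set into parts of worth at least $5$ whose allowances sum to at most $\eta$. To *merge* two parts, take their union and add their allowances.

Suppose every large good has value at least $1+r$. Then the following hold.

* **(W1)** Worth is superadditive under merging.
* **(W2)** Removing a large good lowers worth by its value. Removing a small good lowers worth by at most $1+r$. Replacing a good by one at least as valuable does not lower worth.
* **(W3)** A part of worth greater than $1$ has worth at least $1+r$. Indeed, it contains a large good or has $\sigma(W)+\epsilon\ge1$.
* **(W4)** Suppose a witness has at least two parts, and we delete two large goods of total value at most $5$. The remaining goods have a witness with one part fewer. Indeed, merge the two affected parts, or merge the single affected part with any other.

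**Lemma 4.** *For some $r\in[0,1/3)$, the set $T\cup F$ has a witness with $k$ parts. Moreover, if $r>0$, then:*

**(G)** *small goods have value less than $r$, large goods have value at least $1+r$, and $g_1,\dots,g_{2k}$ are large.*

*Proof.* We maintain the statement for the remaining goods throughout Phase 1. Initially, take $r=0$ and an MMS partition with allowances $\eta/n$. Our agent stays unserved, so $k\ge2$ before every step. Each rule deletes at most two of $g_1,\dots,g_{2k}$, so (G) survives a step once it holds.

*Rule (R).* Some part $X$ contains $t+1$ of the first $tk+1$ goods. The allocated set consists of the last $t+1$ of these goods. Swap each allocated good outside $X$ with a different good of $X$ that precedes the allocated set. By (W2), the other parts keep worth at least $5$. Delete the allocated set, and merge the rest of $X$ into another part.

*Rule (P).* Since (R) does not apply, $v(g_1)<4$ and $v(g_\ell)<4/3$. If $g_\ell$ is large and $v(g_1)+v(g_\ell)\le5$, use (W4).

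If $g_\ell$ is large and $v(g_1)+v(g_\ell)>5$, first reset $r$ to $v(g_\ell)-1\in(0,1/3)$. This does not decrease $r$, so the witness remains a witness. By the choice of $\ell$, every good after $g_\ell$ has value less than $4-v(g_1)<r$. Since $\ell>2k$, property (G) holds for the new $r$.

It remains to delete $g_1$ and $g_\ell$ when $g_\ell$ is small or has value exactly $1+r$. If they lie in one part, merge its remainder into another part. Otherwise, the part that loses $g_1$ retains worth greater than $1$, hence at least $1+r$ by (W3). The part that loses $g_\ell$ retains worth at least $4-r$. Merge these two remainders. ∎

Fix this $r$ from now on.

## 4. Type I dividers

**Lemma 5.** *A safe divider of type I does not fail.*

*Proof.* Put
$$\Delta=v(g_{2k+1})\le1,\qquad \Lambda=4+\max\{\Delta,\tfrac13\},\qquad \pi=\Lambda-\tfrac{10}3 .$$
Then $\Lambda\le5$ and $1\le\pi\le1+\Delta$. If $r>0$, then (G) shows that $T$ is exactly the set of large goods, that $\Lambda=13/3$, and that $\pi=1$.

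Write $x^+=\max\{x,0\}$. We first prove
$$v(F)+\eta\ \ge\ \sum_{j=1}^k\bigl(\Lambda-v(S_j)\bigr)^+.\tag{2}$$

In each witness part, replace the goods of $F$ and the allowance by the same total amount of divisible *cash*. A part now consists of a set $S\subseteq T$ and cash $y$. Call it *full* if $v(S)+y+r\lfloor y\rfloor\ge5$. Initially all parts are full.

While some part has at least three goods, let it sell its least valuable good $g$ to a part with at most one good, at price $\min\{v(g),\pi\}$. A buyer exists because $|T|=2k$. No part both buys and sells. A full buyer can pay and stays full:

* If $r=0$, its cash is at least $5-v(g_1)>1+\Delta\ge\pi$, and it pays at most $v(g)$.
* If $r>0$, then $y+r\lfloor y\rfloor>1$, so $y\ge1$. Paying $1$ costs it $1+r$ in worth, and $v(g)\ge1+r$.

At the end, every part has two goods, of total value $s$ say, and cash $y\ge0$. We claim that $s+y\ge\Lambda$.

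Suppose the part is full. For $r=0$ the claim is immediate. For $r>0$, either $y\ge3$ and $s+y>5$, or $y<3$ and $s+y\ge5-2r>13/3$.

Suppose the part is not full. Then it is a seller. Sales of goods of value at most $\pi$ come first, occur only if $r=0$, and preserve fullness. So the part sold a good of value greater than $\pi$. Just before its first such sale it was full, with $j\ge3$ goods and cash $y_0$. It keeps its two best goods, so
$$5\le\tfrac j2\,s+\tfrac43\,y_0\le\tfrac j2\,(s+y_0).$$
Its remaining $j-2$ sales all have price $\pi\ge1$. Hence
$$s+y\ge\tfrac{10}j+(j-2)\pi\ge\tfrac{10}3+\pi=\Lambda ,$$
which proves the claim.

The total cash is at most $v(F)+\eta$. Thus $v(F)+\eta\ge\sum(\Lambda-s)^+$, where the sum runs over the pairs of some pairing of $T$. The standard pairing minimizes this sum. To see this, replace pairs $\{g_1,a\},\{b,g_{2k}\}$ by $\{g_1,g_{2k}\},\{a,b\}$. The two new values lie between the two old ones and have the same total, so the sum does not increase, by convexity. Continuing inductively proves (2).

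Now suppose the divider fails. Then all of $F$ lies in the $k$ sets built on the standard pairs, counting the old bundles. An old or completed bundle containing $S_j$ holds value at most $(\Lambda-v(S_j))^+$ from $F$. An unfinished one holds less than $4-v(S_j)\le\Lambda-v(S_j)-\frac13$. At least one is unfinished, which contradicts (2) because $\eta<\frac13$. ∎

## 5. Type II dividers

**Lemma 6.** *A safe divider of type II does not fail.*

Suppose she fails. Then $T\cup F$ is partitioned into $k$ *bundles*: the old bundles, the pairs, the triples and the bags. Some bag $B^*$ has value less than $4$. We derive a contradiction in four cases.

### 5.1 Basic bounds and the case distinction

Write $v(g_{2k+1})=1+p$, so that $0<p<1/3$ and $r\le p$. By (1) and Step 1:

* there are at most $k$ big goods and at most $k$ pebbles;
* pebbles have value at most $1+p$, and goods of $T$ have value in $[1+p,\,3-p)$;
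* big goods in bags have value less than $4-\mu$.

In particular, mixed and medium–medium bags start below value $4$. Big–big bags start at value at least $4$ and receive nothing.

Define the additive function $\hat v(S)=v(S)+r\sigma(S)$. Summing over the witness parts gives
$$\hat v(T\cup F)\ge5k-(1+r)\eta\ge5k-\tfrac4{27}.\tag{3}$$
We also have three upper bounds.

* **(a)** A set of value below $4$ that contains two goods of $T$ has $\sigma<2-2r$. Hence it has $\hat v<4+2r-2r^2<14/3$. This applies to old bundles and to $B^*$.
* **(b)** Pairs have $\hat v<5-p$, triples have $\hat v\le5$, and big–big bags have $\hat v<8-2\mu$.
* **(c)** A bag containing a small good has $\hat v\le5$. Indeed, its last good is small and was added when its value was below $4$. This settles $r=0$. For $r>0$, (a) and (G) give $\hat v<4+2r-2r^2+r(1+r)<5$.

**Case 1** is that no pebble is left after Step 4.

Otherwise, let $1+q$ be the largest value of a pebble left after Step 2. Then $q>0$ and $r\le q\le p$. Since a pebble is left after Step 4, every bag then has value greater than $4-q$. This gives:

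* **(d)** In Step 5, each bag receives either a single good or goods of total value less than $2q$. The bag $B^*$ receives total value less than $q$.

Indeed, if a bag receives several goods, those before the last total less than $q$, and the last is no larger than the first.

Call a set of two medium goods and one pebble, all left after Step 2, a *candidate*. No candidate has value in $[4,5]$. Exchanging one medium good for another, or one pebble for another, changes the value by less than $1$. Such exchanges connect all candidates, so all candidates lie on the same side of $[4,5]$. The remaining cases are therefore:

* **Case 2:** $\mu>5/3$, and all candidates, if any, have value below $4$.
* **Case 3:** candidates exist, and all have value above $5$.
* **Case 4:** $\mu\le5/3$, and all candidates, if any, have value below $4$.

In Cases 2 and 4, every medium–medium bag receives a pebble in Step 4, since otherwise the leftover pebble could be added to it. Such a bag exceeds value $4$ once it has two pebbles. A mixed bag exceeds value $4$ once it has one.

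### 5.2 Cases 1 and 2: counting value

**Case 1.** Step 5 adds only small goods. By Step 4 and (a)–(c), every bundle other than a big–big bag has $\hat v\le5$, and $\hat v(B^*)<14/3$. If $\mu\ge3/2$ or there is no big–big bag, then $\hat v(T\cup F)<5k-\frac13$, contradicting (3).

Otherwise $\mu<3/2$ and there is a big–big bag, so Step 3 made no medium–medium bag. A bundle without a big good is therefore an old bundle or a triple. It has $\hat v\le2+2\mu$: an old bundle has $\hat v<4+2r\le2+2\mu$, and a triple has $\hat v<2\mu+\frac43$.

The $k$ bundles contain at most $k$ big goods. So we can match each big–big bag with a different bundle that has no big good. Two matched bundles have total $\hat v$ at most $(8-2\mu)+(2+2\mu)=10$, and $B^*$ is unmatched. Again $\hat v(T\cup F)<5k-\frac13$, a contradiction.

**Case 2.** For a bundle $B$ with $c(B)$ pebbles, put
$$x(B)=\hat v(B)-5-p\,(c(B)-1).$$
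There are at most $k$ pebbles, so (3) gives $\sum_Bx(B)\ge-4/27$. On the other hand:

* Old bundles, pairs and big–big bags have $\hat v<5-p$, so $x<0$.
* Triples have $x\le0$.
* A medium–medium bag has either one pebble and $\hat v\le5$, or two pebbles, no small good and $\hat v<5+p$. So $x\le0$.
* There is at most one mixed bag. It has either no pebble and $\hat v\le5$, or one pebble, no small good and $\hat v<5+p$. So $x\le p$.
* By (d), $\hat v(B^*)<4+\frac19$, so $x(B^*)<-\frac89+p$.

Hence $\sum_Bx(B)<-\frac89+2p<-\frac29<-\frac4{27}$, a contradiction.

### 5.3 Weights

For Cases 3 and 4, discard the pairs. In Case 3, also discard the big–big bags. In that case $2\mu+1+p>5$, so big goods in bags have value less than $4-\mu<2+p/2$.

Each discarded bundle thus consists of two large goods of total value at most $5$, and $B^*$ is not discarded. Let $U$ be the union of the $k'$ remaining bundles. By (W4), $U$ has a witness with $k'$ parts.

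In each case we will choose $z\in[q,p]$ and $e\ge2z$, and put
$$u=1+z-e,\qquad \Theta=4-2e,\qquad D=5-\Theta=1+2e .$$
Then $u<1$, and our choices will satisfy $u\ge2q$. The *default weight* of a good is
$$w(g)=\max\bigl\{\min\{v(g),u\},\ v(g)-e\bigr\}\le v(g).$$
Some large goods will be declared *special* and given other positive weights. Goods in old bundles, and goods added in Steps 4 and 5, are never special.

The *loss* of a good is $v(g)-w(g)$. A non-special good of value less than $u$ has loss $0$. Every other non-special good is *ordinary*, by which we mean that it has
$$\text{weight at least }u\quad\text{and}\quad\text{loss at most }e .$$
We record two facts.

* **(e)** Every old bundle weighs less than $\Theta$. Its two goods from $T$ have value at least $1+z=u+e$, so each loses exactly $e$.
* **(f)** A non-special pebble of value at most $1+z$ weighs exactly $u$, and a small good weighs at most $u$. By (d) and $u\ge2q$, Step 5 adds weight at most $u$ to each bag, and less than $q$ to $B^*$.

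**Lemma 7.** *Suppose that*

**(C)** *every collection of special goods and arbitrary ordinary items has total weight at least $\Theta$ or total loss at most $D$.*

*Then $w(U)\ge k'\Theta-\frac19$.*

*Proof.* It suffices to show that $w(W)+\epsilon\ge\Theta$ for each witness part $(W,\epsilon)$.

Let $r=0$. Apply (C) to the special and ordinary goods of $W$. Either they already weigh at least $\Theta$, or $w(W)+\epsilon\ge v(W)+\epsilon-D\ge\Theta$.

Let $r>0$. Small goods have value less than $r\le q<u$, so they have loss $0$. Put $y=\sigma(W)+\epsilon$. Replace the small goods and the allowance by $\lfloor y\rfloor$ fictitious items of weight $1$ and value $1+r$, together with a remainder of weight and value $y-\lfloor y\rfloor$. The fictitious items are ordinary, because $u<1$ and $r\le e$. The total weight is now $w(W)+\epsilon$. The total value is the worth of the part, which is at least $5$. Apply (C) as before. ∎

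### 5.4 Case 3

Take $z=p$ and $e=2p$. Then $u=1-p\ge2q$, $\Theta=4u$ and $D=1+4p$.

The special goods are the goods of $T$ in the triples and the remaining bags. Each gets weight $3u/2$. Since $\mu>2-p/2>5/3$, there is at most one mixed bag. Its big good gets an additional *bonus* of $p/2$. Every special good then has loss at most $2-3u/2=(1+3p)/2$. Note that $2p\le(1+3p)/2\le1$.

We check (C).

* Four or more items weigh at least $4u$. So do three items of which at least two are special.
* At most two items lose at most $1+3p\le D$.
* Three items of which at most one is special lose at most $1+4p=D$.

Now we bound $w(U)$, leaving the bonus aside at first. Each triple weighs $4u$. No bag receives a pebble in Step 4, because the result would be at least as valuable as some candidate. By (f), each bag therefore weighs at most $4u$, and $B^*$ weighs less than $3u+p$. Adding the old bundles and the bonus,
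$$w(U)<k'\Theta-u+p+\tfrac p2=k'\Theta-\bigl(1-\tfrac52p\bigr)<k'\Theta-\tfrac16 .$$
This contradicts Lemma 7.

### 5.5 Case 4

Take
$$z=q,\qquad \beta=\min\Bigl\{\mu-1,\ \frac{1-q}2\Bigr\}>0,\qquad e=\max\Bigl\{2q,\ \frac{3\beta+3q-1}2\Bigr\}.$$

If $e=2q$, then $u=1-q$ and $\Theta=4u$.

If $e>2q$, then $3\beta>1+q$. Together with $2\beta+q\le1$, this gives $\beta>2q$ and $q<1/5$. Hence, in this case,
$$e\le\frac{\beta+2q}2<\beta\qquad\text{and}\qquad e\le\frac{1+3q}4<\frac25 .\tag{4}$$
In particular $u>3/4$, $\Theta>3$, and $5u-\Theta=1+5q-3e>0$.

In both cases we therefore have
$$2q\le u\le1-q\le\frac\Theta3,\qquad 5u\ge\Theta,\qquad e<\frac23,\qquad \max\{e,\ \beta+q\}\le\frac D3 ,$$
as well as the identity $(1-q)+u=\Theta/2$.

The special goods and their weights are as follows.

1. Each big good in a bag gets weight $\Theta/2$. Its value is less than $4-\mu\le3-\beta$, so its loss is at most $1-\beta+e$.
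2. Let $g^*$ be a most valuable medium good in the bags; one exists because $B^*$ is not big–big. The good $g^*$ and all three goods of every triple get weight $\Theta/3$. Their values are at most $\mu\le5/3$, so each loses at most $D/3$.
3. Every other medium good $g$ in a bag gets weight $1-q$. Together with $g^*$ and the pebble of value $1+q$, it forms a candidate, so $2v(g)+1+q<4$. Also $v(g)\le\mu$. Thus $v(g)\le1+\beta$, and its loss is at most $\beta+q\le D/3$.

Call the goods of the first group *major*, and those of the other two groups *minor*. A minor good has value at most $\mu$, weight at least $1-q$, and loss at most $D/3$.

The following table checks (C). The "other items" are minor or ordinary.

| Major goods | Other items | Bound |
|---|---|---|
| at least 2 | any | weight $\ge\Theta$ |
| 1 | none, or one ordinary | loss $\le1-\beta+2e\le D$ |
| 1 | one minor | value $<4$, so loss $<1+e+q\le D$ |
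| 1 | two, where one is minor or $e=2q$ | weight $\ge\Theta/2+(1-q)+u=\Theta$ |
| 1 | two ordinary, with $e>2q$ | loss $\le1-\beta+3e\le D$, by (4) |
| 1 | at least three | weight $\ge\Theta/2+3u\ge\Theta$ |
| 0 | at most three | loss $\le D$ |
| 0 | four, where two are minor or $e=2q$ | weight $\ge2(1-q)+2u=\Theta$ |
| 0 | four, at most one minor, with $e>2q$ | loss $\le D/3+3e\le D$, by (4) |
| 0 | at least five | weight $\ge5u\ge\Theta$ |

Now we bound $w(U)$. Count $g^*$ as having weight $1-q$ plus a bonus of $\Theta/3-(1-q)$, and leave the bonus aside at first.

Triples and big–big bags weigh $\Theta$. After Step 4, every other bag is of one of two kinds.

* It is mixed with one pebble, or medium–medium with two. Then it weighs $\Theta$ and receives nothing more.
* It is mixed with no pebble, or medium–medium with one. Then it weighs $\Theta-u$.

The bag $B^*$ is of the second kind. By (e) and (f), every bundle ends with weight at most $\Theta$, and $B^*$ ends with weight less than $\Theta-u+q$. Adding the bonus,
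$$w(U)<k'\Theta-u+q+\frac\Theta3-(1-q)=k'\Theta-\Bigl(\frac23-\frac e3-q\Bigr)<k'\Theta-\frac19 ,$$
since $e<2/3$ and $q<1/3$. This contradicts Lemma 7 and completes the proof of Lemma 6. ∎

**Proof of Theorem 3.** Every served agent accepts her bundle, and every successful round serves at least one agent. By Lemmas 5 and 6, a divider who fails is not safe. ∎

## 6. Finding the thresholds

Theorem 3 holds with a ratio exceeding $4/5$ by $\Omega(1/n)$. This margin lets us search for the thresholds on a grid of polynomial size.

**Proof of Theorem 1.** Pass to the ordered instance. An agent with fewer than $n$ goods of positive value has share $0$. Delete all such agents. This lowers neither the other agents' shares nor the claimed ratio. If no agent remains, any allocation works. So we may assume that all shares are positive and that $n\le m$.

Let $g_1,\dots,g_m$ be all the goods in order, and put
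$$Y_i=\min_{0\le j<n}\ \frac{v_i(\{g_{j+1},\dots,g_m\})}{n-j}.$$
We claim that $\mathrm{MMS}_i\le Y_i\le2\,\mathrm{MMS}_i$.

The first inequality holds because at least $n-j$ bundles of an MMS partition avoid $g_1,\dots,g_j$. For the second, let $j$ be the number of goods of value at least $Y_i/2$. If $j\ge n$, we are done. Otherwise make these goods singleton bundles. The other goods have total value at least $(n-j)Y_i$, and each is worth less than $Y_i/2$. Greedy filling then produces $n-j$ more bundles with values in $[Y_i/2,Y_i)$. This proves the claim.

Start with $\tau_i=Y_i$ for every $i$, and run the algorithm of Theorem 3. Whenever it names an agent $i$, decrease $\tau_i$ by $Y_i/(300n)$ and restart. Before the decrease,
$$\tau_i>\frac{36n}{45n-1}\,\mathrm{MMS}_i>\Bigl(\frac45+\frac4{225n}\Bigr)\mathrm{MMS}_i .$$
The decrease is at most $\mathrm{MMS}_i/(150n)$, and $\frac4{225}-\frac1{150}=\frac1{90}$. So at all times
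$$\tau_i\ge\Bigl(\frac45+\frac1{90n}\Bigr)\mathrm{MMS}_i>0 .$$
Each threshold is therefore decreased fewer than $300n$ times, and one of the first $300n^2$ runs succeeds. Assigning the leftover goods arbitrarily gives the required allocation.

It remains to bound the running time. Phase 1 takes $O(n^2m)$ operations. Phase 2 has at most $n$ rounds. In a round, each of Steps 1, 2 and 4 of the type II procedure needs one pass over at most $O(n^3)$ combinations, because a rejected combination never becomes eligible later. Filling the bags, evaluating the bundles and finding the matching take $O(nm+n^3)$ operations.

One run thus costs $O(n^4+n^2m)$. Including the initial sorting, the total is $O(n^6+n^4m+nm\log m)$.

Every threshold has the form $jY_i/(300n)$ for an integer $1\le j\le300n$. Every test compares a sum of input values with another such sum or with a fixed rational multiple of a threshold. All numbers therefore have polynomial encoding length, and the algorithm is strongly polynomial. ∎
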